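\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\cPT}{\ensuremath{\mathcal{PT}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Complex Balmer series of $\cPT$-symmetric potentials having Coulomb tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamiltonians $H=p^2+iAW(x)$ on the real line are examined, where $W$ is real and odd and has a Coulomb tail $1/x$ that is analytic at infinity. For the regulated Coulomb potential $W=x/(1+x^2)$ with $A=10$, Wen and Bender computed nine pairs of complex eigenvalues and inferred an infinite Balmer-like series. Here the whole spectrum of this potential is determined rigorously for every $A>0$. There is exactly one complex-conjugate pair of simple eigenvalues for each integer $n\geq1$, and there are no other eigenvalues and no spectral singularities. The $n$th pair is given by the unique root of an exact quantization condition. It obeys the sharp bound $|E_n|<A^2/(2n-1)^2$, and $\re E_n\sim A^2/(4n^2)$ and $\im E_n\sim\beta(A)/n^3$ with $\beta(A)>0$. For general $W$, a single zero-energy constant decides, outside a borderline case, whether the number of complex eigenvalues is finite or infinite. For small $A$ the outcome is set by $d=\int_0^\infty[1-xW(x)]\,dx$. If $d>0$ there is a full Balmer series, but if $d<0$ there are no eigenvalues at all. Thus a long-range imaginary potential need not bind any states.
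\end{abstract}

\section{Introduction}
\label{s1}
A Hamiltonian $H=p^2+V(x)$ whose potential is odd and imaginary commutes with the product $\cPT$ of parity and time reversal, so its spectrum is symmetric about the real axis. For confining potentials such as $ix^3$ the spectrum is discrete, and its reality, observed in Ref.~\cite{BB}, was proved in Ref.~\cite{DDT}.

Decaying potentials behave differently. Wen and Bender \cite{WB} studied five of them numerically. Their principal finding concerns the regulated Coulomb potential
\begin{equation}
V_5(x)=iAx/(1+x^2).
\label{V5}
\end{equation}
For $A=10$ they computed nine pairs of eigenvalues, and Richardson extrapolation suggested an infinite sequence $\alpha n^{-2}\pm i\beta n^{-3}$ with $\alpha\approx25$ and $\beta\approx61$. They proposed that infinitely many complex eigenvalues are typical of long-range odd imaginary potentials.

The closest rigorous results concern specially constructed or exactly solvable potentials. Pavlov \cite{Pav} and B\"ogli \cite{Bog} constructed decaying potentials for which complex eigenvalues accumulate on the continuous spectrum. The pure Coulomb potential with complex charge has been solved on the half-line \cite{DR,DFNR} and on a complex contour \cite{LSZ}. Levitin and Seri \cite{LS} used Kummer functions to show that eigenvalues of the indefinite operator ${\rm sgn}(x)[p^2-\gamma/(1+|x|)]$ approach $0$ along curves $|\im E|\propto|\re E|^{3/2}$. The weak-coupling theory of Ref.~\cite{BHSW} treats integrable complex potentials and gives conditions for one eigenvalue or none. These results do not cover (\ref{V5}), and we know of no earlier proof that it has infinitely many eigenvalues for any value of $A$.

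The difficulty is that an imaginary charge is a borderline case. Formally, the Balmer formula gives the energies $A^2/(4n^2)$, which lie {\it on} the continuous spectrum. Whether they become eigenvalues depends on the sign of the next correction, and this involves the whole potential.

In this paper we consider
\begin{equation}
H=p^2+iAW(x)\qquad(A>0),
\label{H}
\end{equation}
where $W$ is real, odd, measurable, and bounded, and is given for large $|x|$ by a convergent series
\begin{equation}
W(x)=x^{-1}+w_3x^{-3}+w_5x^{-5}+\cdots.
\label{tail}
\end{equation}
(Negative $A$ follows by reflection.) Our main result, Theorem~\ref{T3}, describes the entire spectrum of (\ref{V5}) for all $A$. The eigenvalues are $E_n=A^2/(4\nu_n^2)$ and their conjugates, where $\nu_n$ is the unique root in the fourth quadrant of
\[
\nu=n-\tfrac12-\frac{i}{\pi}F\Big(\frac{A}{2\nu}\Big)\qquad(n=1,2,3,\dots).
\]
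Here $e^F$ is the ratio of the values of one solution of the Schr\"odinger equation at the two poles of the potential. We prove that $F$ maps the first quadrant into itself, and this fixes the sign in question. The sign is not universal. Theorem~\ref{T2} shows that the potential $iAx(x^2+4)/(1+x^2)^2$, which has the same Coulomb tail, has no eigenvalues when $A$ is small.

The method draws on three classical ideas. One is the quantum defect of atomic physics \cite{Sea}. Another is the use of linear relations among subdominant solutions \cite{Sib}, which is familiar for polynomial $\cPT$-symmetric potentials \cite{DDT,Ram}. The third is the use of Green's identity along complex rays \cite{Hil}.

In Sec.~\ref{s2} we derive an eigenvalue condition for (\ref{H}). We apply it near $E=0$ in Sec.~\ref{s3} and for small $A$ in Sec.~\ref{s4}. Section~\ref{s5} treats $V_5(x)$, and Sec.~\ref{s6} contains concluding remarks.

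\section{Eigenvalue condition for potentials with a Coulomb tail}
\label{s2}
The operator $H$ acts in $L^2(\mathbb R)$ on the domain of $p^2$. Its essential spectrum is $[0,\infty)$, and the rest of its spectrum consists of isolated eigenvalues. Since the potential is imaginary, $Hu=Eu$ with $u\neq0$ implies
\begin{equation}
\re E\,\|u\|^2=\|u'\|^2>0.
\label{pos}
\end{equation}
By $\cPT$ symmetry it suffices to take $E=k^2$ with $k$ in the closed first quadrant $K$. We write $K^\circ$ for its interior and $K^*=K\setminus\{0\}$, and we set
\[
\nu=\frac{A}{2k},\qquad z=-ix,\qquad q(z)=-iW(iz).
\]
Thus $\nu$ lies in the fourth quadrant, and the Schr\"odinger equation reads
\begin{equation}
u''(z)=Q(z)u(z),\qquad Q=k^2+Aq.
\label{ode}
\end{equation}
The function $q$ is odd and $q=-1/z+O(z^{-3})$. Fix $R>1$ so large that $q$ is analytic for $|z|\geq R$ and
\begin{equation}
\im q(re^{3\pi i/4})\geq 1/(2r)\qquad(r\geq R).
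\label{ray}
\end{equation}
Positive constants $C$ and $c$ depend only on $W$ and $R$. We write $[f,g]=fg'-f'g$.

We use the standard theorem on irregular singular points (Ref.~\cite{Olv}, Chap.~7, Sec.~2). If $Q=\kappa^2+a/z+O(z^{-2})$ is analytic at infinity and $\kappa\neq0$, then $u''=Qu$ has a unique solution with $u\sim e^{-\kappa z}z^{-a/(2\kappa)}$ in closed subsectors of $|\arg(\kappa z)|<3\pi/2$. This relation may be differentiated, and the solution depends analytically on the parameters. For $k\in K^*$ we obtain solutions
\begin{equation}
\begin{aligned}
\phi&\sim e^{kz}z^{-\nu}&&(-\pi/2<\arg(kz)<5\pi/2),\\
\psi&\sim e^{-kz}z^{\nu}&&(-3\pi/2<\arg(kz)<3\pi/2).
\end{aligned}
\label{as}
\end{equation}
For $k=0$ the substitution $z=t^2$, $u=t^{1/2}y$ gives $y''=[-4A+O(t^{-2})]y$, and we define $\phi$ by
\begin{equation}
\phi\sim z^{1/4}e^{2i\sqrt{Az}}\qquad(-2\pi<\arg z<4\pi).
\label{as0}
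\end{equation}
The ends $x\to-\infty$ and $x\to+\infty$ correspond to $\arg z=\pi/2$ and $\arg z=-\pi/2$. If $\im k>0$, then $\phi$ decays at the first end and $\psi$ at the second.

We continue $\phi$ from $z=Re^{i\pi/2}$ to $z=-iR$ along three paths: the segment $\gamma_0$, on which $x$ is real, and the semicircles $\gamma_\pm$ through $z=\pm R$. Call the results $\phi_0$ and $\phi_\pm$, and define at $z=-iR$
\[
D_\pm=[\phi_0,\phi_\pm],\qquad B=[\phi_+,\phi_-],\qquad J=\frac{[\phi_0,\psi]}{[\phi_+,\psi]}.
\]
With the normalization (\ref{as}) the last denominator is $-2k$. Hence the Jost function $J$ is analytic in $(k,A)$ near each point of $K^*\times(0,\infty)$.

The zeros of $J$ with $\im k>0$ give the eigenvalues off $[0,\infty)$. The order of such a zero is the order of the pole of the Green's function. Since each eigenspace is one-dimensional, this is the algebraic multiplicity. Zeros with $k>0$ are the {\it spectral singularities}.

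\begin{lemma}\label{L1}
{\rm(a)} For $k\in K^*$,
\begin{equation}
BJ=D_--e^{-2\pi i\nu}D_+.
\label{key}
\end{equation}
{\rm(b)} If $k>0$ and $k^2$ is an eigenvalue, then $k<A$ and $D_-(k)=0$.

\noindent{\rm(c)} $B(0)\neq0$ and $D_-(0)\neq0$.
\end{lemma}

\begin{proof}
(a) We have $\phi_+(z)=\phi(z)$ and $\phi_-(z)=\phi(ze^{2\pi i})$. By (\ref{as}), $\phi_+$ and $e^{2\pi i\nu}\phi_-$ have the same growing asymptotic form on the ray $\arg(kz)=0$. Hence $\phi_+-e^{2\pi i\nu}\phi_-=s\psi$ for some constant $s$. Taking Wronskians with $\phi_0$ and $\phi_+$ gives
\[
D_+-e^{2\pi i\nu}D_-=s[\phi_0,\psi],\qquad -e^{2\pi i\nu}B=s[\phi_+,\psi].
\]
Eliminating $s$ gives (\ref{key}).

(b) On $\arg z=\pm\pi/2$ the modulus of $\psi$ grows like $|z|^\nu$. The moduli of $\phi$ on $\arg z=\pi/2$ and of $\phi_-$ on $\arg z=-\pi/2$ decay like $|z|^{-\nu}$. A square-integrable solution therefore requires $\nu>1/2$ and $\phi_0\propto\phi_-$.

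(c) By (\ref{as0}), on $\arg z=0$ we have $\phi_+\sim z^{1/4}e^{2i\sqrt{Az}}$ and $\phi_-\sim iz^{1/4}e^{-2i\sqrt{Az}}$, so these solutions are independent. Also, $\phi$ decays faster than any power on $\arg z=\pi/2$ and $\arg z=3\pi/2$. Thus $D_-(0)=0$ would make $0$ an eigenvalue, contrary to (\ref{pos}).
\end{proof}

The advantage of (\ref{key}) is that $B$ and $D_\pm$ involve only $\phi$, which is easy to control as $k\to0$. Let $z_0=Re^{3\pi i/4}$.

\begin{lemma}\label{L2}
For all $k\in K$ we have $\phi(z_0)\neq0$. The function $m_0(k,A)=\phi'(z_0)/\phi(z_0)$ is continuous on $K\times(0,\infty)$, and
\begin{align}
&|m_0(k,A)|\leq C(|k|+\sqrt A),\label{ma}\\
&|m_0(k,A)-m_0(0,A)|\leq C_A|k|^2,\quad\text{where } C_A\leq C/A\text{ for }A\leq1,\label{mb}\\
&m_0(0,A)=A\log(1/A)+O(A)\qquad(A\to0).\label{mc}
\end{align}
\end{lemma}

\begin{proof}
The function $u(r)=\phi(re^{3\pi i/4})$ and its derivative decay faster than any power. It satisfies $u''=Pu$ with $P=-i(k^2+Aq)$, and $\re P\geq A/(2r)$ by (\ref{ray}). Hence $|u|^2$ is convex and tends to $0$, so it is nonincreasing. A zero of $u$ would force $u$ to vanish identically, so we may normalize $u(R)=1$. Since $|u|''\geq(\re P)|u|$, the maximum principle gives
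\begin{equation}
|u(r)|\leq g(Ar)/g(AR)\leq1,\qquad g(t)=\sqrt t\,K_1(\sqrt{2t}).
\label{maj}
\end{equation}
Here $K_1$ is the modified Bessel function, so $g$ is the decaying solution of $g''=g/(2t)$. It is positive, bounded, decreasing, and square integrable on $(0,\infty)$.

Taylor's formula gives $|u'(R)|\leq2/h+\frac12h\sup|P|$ for every $h>0$. Minimizing over $h$ proves (\ref{ma}).

For two equations of this type, the normalized solutions satisfy
\[
u_1'(R)-u_2'(R)=-\int_R^\infty(P_1-P_2)u_1u_2\,dr.
\]
Together with (\ref{maj}), this proves the continuity of $m_0$. It also proves (\ref{mb}), with $C_A=A^{-1}g(AR)^{-2}\int_0^\infty g^2\,dt$.

The same identity shows that replacing $q$ by $-1/z$ changes $m_0$ by $O(A)$. For $q=-1/z$ and $k=0$ the decaying solution is $\sqrt w\,K_1(2\sqrt w)$ with $w=-Az$. Its logarithmic derivative at $z_0$ is
\[
\frac{AK_0(2\sqrt w)}{\sqrt w\,K_1(2\sqrt w)}=-A\log w+O(A),\qquad w=ARe^{-i\pi/4},
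\]
which proves (\ref{mc}).
\end{proof}

Unless stated otherwise, we now normalize $\phi(z_0)=1$. This affects neither $J$ nor (\ref{key}). Then $B$ and $D_\pm$ are polynomials in $m_0$ whose coefficients are entire in $(k^2,A)$. They are therefore continuous on $K$ and analytic in $K^\circ$, and for fixed $A$ they differ from their values at $k=0$ by $O(|k|^2)$. Wherever $BD_-\neq0$, the zeros of $J$ coincide, including multiplicity, with the roots of
\begin{equation}
e^{2\pi i\nu}=S(k),\qquad S=D_+/D_-.
\label{quant}
\end{equation}

\begin{lemma}\label{L3}
Every zero of $J$ in $K^*$ satisfies $|k|\leq C(A+\sqrt A)$.
\end{lemma}

\begin{proof}
In the $x$ plane let $\Gamma$ consist of $[-R,R]$ and the rays $\pm(R+te^{i\pi/4})$, $t\geq0$. If $J(k)=0$, then by (\ref{as}) there is a solution $u\neq0$ that decays exponentially at both ends of $\Gamma$. Variation of parameters gives
\[
u(x)=\frac{A}{2k}\int_\Gamma e^{\pm ik(x-x')}W(x')u(x')\,dx',
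\]
with the upper sign when $x'$ precedes $x$. The exponential has modulus at most $e^{-|k|\ell/\sqrt2}$, where $\ell$ is the length of the part of $\Gamma$ between $x$ and $x'$ that lies on the rays. Taking the supremum of $|u|$ gives $1\leq CA(|k|^{-1}+|k|^{-2})$, and the claim follows.
\end{proof}

\section{Eigenvalue behavior near $E=0$}
\label{s3}
By Lemma~\ref{L1}(c), the zero-energy constant $S_0=S(0)$ is always finite.

\begin{theorem}\label{T1}
Fix $A>0$. The nonreal eigenvalues of {\rm(\ref{H})} form a bounded set whose only possible limit point is $0$.

{\rm(a)} If $|S_0|<1$, there are finitely many of them.

{\rm(b)} If $|S_0|>1$, there are infinitely many. Choose $\mu$ with $e^{2\pi i\mu}=S_0$. With finitely many exceptions, those in the upper half-plane are simple and form a sequence, indexed by all large integers $n$, with
\begin{equation}
E_n=\frac{A^2}{4(n+\mu)^2}+O(n^{-5}).
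\label{ryd}
\end{equation}
In particular, $\re E_n\sim\alpha n^{-2}$ and $\im E_n\sim\beta n^{-3}$, where
\begin{equation}
\alpha=\frac{A^2}{4},\qquad\beta=\frac{A^2}{4\pi}\log|S_0|.
\label{ab}
\end{equation}
\end{theorem}

\begin{proof}
The function $J$ is analytic near $K^*$, and by (\ref{pos}) it is not identically zero. Together with Lemma~\ref{L3}, this gives the first assertion. By Lemma~\ref{L1}(c), the small zeros of $J$ are the small roots of (\ref{quant}). Since $|e^{2\pi i\nu}|\geq1$, there are none if $|S_0|<1$.

If $|S_0|>1$, then $\im\mu=-(2\pi)^{-1}\log|S_0|<0$. For small $k$ write $S(k)=e^{2\pi i[\mu+\eta(k)]}$ with $\eta=O(|k|^2)$. Then (\ref{quant}) becomes
\[
\nu=n+\mu+\eta\big(A/(2\nu)\big),\qquad n\in\mathbb Z.
\]
Every sufficiently large root in the fourth quadrant has $n$ large and positive, and lies in the disk $|\nu-n-\mu|<\frac13\min(1,|\im\mu|)$. For large $n$ this disk lies in the open quadrant, and by Rouch\'e's theorem it contains exactly one root, which is simple. This root is $n+\mu+O(n^{-2})$, and (\ref{ryd}) and (\ref{ab}) follow.
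\end{proof}

Thus $-\mu$ is a complex quantum defect. It remains to find out on which side of the unit circle $S_0$ lies.

\section{Eigenvalue behavior for small $A$}
\label{s4}
By (\ref{tail}), the following integral converges:
\[
d=\int_0^\infty[1-xW(x)]\,dx.
\]

\begin{theorem}\label{T2}
Suppose that $d\neq0$ and that $A$ is sufficiently small. Then $H$ has no real eigenvalues and no spectral singularities.

{\rm(a)} If $d<0$, then $H$ has no eigenvalues, and its spectrum is $[0,\infty)$.

{\rm(b)} If $d>0$, then the eigenvalues are simple and are exactly the numbers $A^2/(4\nu_n^2)$, $n\geq1$, and their conjugates, where
\begin{equation}
\nu_n=n-\tfrac12-\frac{4id}{\pi^2}A\log(1/A)+O(A)
\label{weak}
\end{equation}
uniformly in $n$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L1}(b) and \ref{L3}, we need only consider $|k|^2\leq C_1A$ for a fixed constant $C_1$. All estimates below are uniform in this range.

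By (\ref{ma}), on the arc from $z_0$ to $iR$ we have $\phi=1+O(\sqrt A)$ and $\phi'=m_0+O(A)$. We may therefore renormalize so that $\phi(iR)=1$, and then
\[
m_1:=\phi'(iR)=m_0+O(A)=O(\sqrt A).
\]
Let $f$ be the solution of $f''=k^2f$ with the same initial data at $iR$. On each path $\gamma_a$, $a\in\{0,+,-\}$, the difference $\phi_a-f$ and its derivative are $O(A)$, and
\[
f^2=1+2m_1(z-iR)+O(A).
\]
We have $[f,\phi_a]'=Aqf\phi_a$ and $[\phi_a,\phi_b]=[f,\phi_b]-[f,\phi_a]+[\phi_a-f,\phi_b-f]$. Hence at $z=-iR$,
\begin{equation}
[\phi_a,\phi_b]=A\Big(\int_{\gamma_b}-\int_{\gamma_a}\Big)q(z)\,(1-2iRm_1+2m_1z)\,dz+O(A^2).
\label{born}
\end{equation}

Since $q$ is odd, $\int_{\gamma_0}q\,dz=0$ and $\int_{\gamma_\pm}q\,dz=\pm i\pi$. Next, $zq\,dz=ixW\,dx$. The function $xW-1$ is even and is $O(x^{-2})$. Its integral along either semicircle from $x=-R$ to $x=R$ is therefore $2\int_R^\infty(1-xW)\,dx$, while its integral along the segment is $-2\int_0^R(1-xW)\,dx$. It follows that $(\int_{\gamma_\pm}-\int_{\gamma_0})zq\,dz=2id$. Thus (\ref{born}) gives
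\[
D_\pm=iA\big[\pm\pi(1-2iRm_1)+4dm_1+O(A)\big],\qquad B=-2\pi iA\big[1+O(\sqrt A)\big].
\]
In particular $BD_-\neq0$. By (\ref{pos}) and Lemma~\ref{L1}(b) there are no real eigenvalues, and the zeros of $J$ are the roots of (\ref{quant}), with
\begin{equation}
\log(-S)=\frac{8d}{\pi}\,m_0+O(A).
\label{Sweak}
\end{equation}

The roots satisfy $\nu=n-\frac12+(2\pi i)^{-1}\log(-S)$ for some integer $n$. The last term is $O(\sqrt A)$ and $\re\nu\geq0$, so $n\geq1$ and $\re\nu>1/4$. In the region $\re\nu>1/4$, $\im\nu\leq0$, we have $|k|\leq2A$. There (\ref{mb}) and (\ref{mc}) give $m_0=A\log(1/A)+O(A)$, and the equation becomes
\[
\nu=n-\tfrac12-i\delta+O(A),\qquad\delta=\frac{4d}{\pi^2}A\log(1/A).
\]
If $d<0$, the right side has positive imaginary part, so there is no root. If $d>0$, every root lies in one of the disks of radius $\delta/2$ about $n-\frac12-i\delta$. These disks lie in the open fourth quadrant, and by Rouch\'e's theorem each contains exactly one root, which is simple.
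\end{proof}

For example,
\begin{equation}
W(x)=\frac{x(x^2+b)}{(1+x^2)^2}\qquad\text{has}\qquad d=\int_0^\infty\frac{1+(2-b)x^2}{(1+x^2)^2}\,dx=\frac{\pi}{4}(3-b).
\label{ex}
\end{equation}
The case $b=1$ is $V_5(x)$, for which $d=\pi/2$. For every $b>3$ the $\cPT$ symmetry is {\it unbroken} at small $A$, although the potential is long range.

\section{Eigenvalues for the regulated Coulomb potential $V_5(x)$}
\label{s5}
For the potential (\ref{V5}),
\[
q(z)=\frac{z}{1-z^2}=-\frac12\Big(\frac1{z-1}+\frac1{z+1}\Big).
\]
In the half-plane $\im z>0$ the solution $\phi$ is analytic, and $\im Q>0$ there for all $k\in K$. We define
\begin{equation}
m(z)=\frac{\phi'(z)}{\phi(z)},\qquad F(k)=\int_{-1}^1m(z)\,dz,
\label{F}
\end{equation}
where the path is the upper unit semicircle. Lemma~\ref{L4} below shows that $F$ is well defined.

\begin{theorem}\label{T3}
Let $H=p^2+iAx/(1+x^2)$ with any $A>0$.

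{\rm(a)} For each integer $n\geq1$, the equation
\begin{equation}
\nu=n-\tfrac12-\frac i\pi F\Big(\frac{A}{2\nu}\Big)
\label{exact}
\end{equation}
has exactly one root $\nu_n$ in the fourth quadrant. Iteration of the right side converges to $\nu_n$ from any starting point in the open quadrant.

{\rm(b)} The eigenvalues of $H$ are exactly the numbers $E_n=A^2/(4\nu_n^2)$, $n\geq1$, and their conjugates. They are nonreal, distinct, algebraically simple, and real-analytic in $A$. There are no spectral singularities.

{\rm(c)} For all $n$ and $A$, with absolute constants $c$ and $C$,
\begin{equation}
|E_n|<\frac{A^2}{(2n-1)^2},\qquad\frac{cA^2}{n^2+A}\leq|E_n|\leq\frac{CA^2}{n^2+A}.
\label{bounds}
\end{equation}
For each $n$, the ratio of the two sides of the first inequality tends to $1$ as $A\to0$.

{\rm(d)} Formula {\rm(\ref{ryd})} holds with $\mu=-\frac12-iF(0)/\pi$. Thus $\alpha=A^2/4$ and $\beta=A^2\re F(0)/(2\pi)>0$. Moreover,
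\begin{equation}
\beta\sim\frac{A^3}{\pi}\log(1/A)\quad(A\to0),\qquad
\beta\sim\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(1/4)}A^{5/2}\quad(A\to\infty).
\label{beta}
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first gives the positivity of $F$, and the second expresses $S$ in terms of $F$.

\begin{lemma}\label{L4}
The function $F$ is continuous in $(k,A)\in K\times(0,\infty)$ and analytic in $k\in K^\circ$. It satisfies
\begin{equation}
\re F>0,\qquad\im F\geq0,\qquad|F|\leq C(|k|+\sqrt A).
\label{Fpos}
\end{equation}
The limits $\phi(\pm1)$ are finite and nonzero, and $e^F=\phi(1)/\phi(-1)$.
\end{lemma}

\begin{proof}
Let $k\in K^\circ$ and $\im z>0$. By (\ref{as}), $\phi$ decays exponentially along both rays $z-t$ and $z+it$, $t\geq0$. Multiplying (\ref{ode}) by $\bar\phi$, integrating along these rays, and taking imaginary parts gives
\begin{align*}
\im\big(\bar\phi\phi'\big)(z)&=\int_0^\infty\im Q(z-t)\,|\phi(z-t)|^2\,dt>0,\\
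\re\big(\bar\phi\phi'\big)(z)&=\int_0^\infty\im Q(z+it)\,|\phi(z+it)|^2\,dt>0.
\end{align*}
Hence $\phi(z)\neq0$ and $m(z)\in K$. By Lemma~\ref{L2} and Hurwitz's theorem, both conclusions extend to all $k\in K$.

It follows that $m^2$ has nonnegative imaginary part in the upper half-plane. Any analytic function $h$ with this property has the Herglotz representation
\[
h(z)=a+bz+\int_{\mathbb R}\Big(z+\frac{1+z^2}{t-z}\Big)d\sigma(t),\qquad a\in\mathbb R,\quad b\geq0,\quad\sigma\geq0,
\]
and $h(i)=a+i[b+\sigma(\mathbb R)]$. So $|h(z)|\im z$ is at most a constant times $|h(i)|$ on bounded sets. After a real affine change of variable that moves $z_0$ to $i$, we obtain
\begin{equation}
|m(z)|\leq C|m_0|(\im z)^{-1/2}\qquad(|z|\leq2,\ \im z>0).
\label{herg}
\end{equation}
This bound is integrable on the semicircle. It gives the existence, continuity, and analyticity of $F$ and, with (\ref{ma}), the bound on $|F|$. It also shows that $\log\phi$ has finite limits at $\pm1$ along the semicircle, and their difference is $F$.

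By Cauchy's theorem and (\ref{herg}), $F=\lim_{\epsilon\downarrow0}\int_{-1}^1m(t+i\epsilon)\,dt$, so $F\in K$. The bound (\ref{herg}) excludes poles of $m$ on $(-1,1)$, and Fatou's lemma gives $\re F\geq\int_{-1}^1\re m(t)\,dt$. If $\re F=0$, then $\re m$ vanishes on this interval. The Riccati equation $m'+m^2=Q$ then gives $\re Q=-(\im m)^2\leq0$ there. This is impossible, because $\re Q(t)\to+\infty$ as $t\uparrow1$.
\end{proof}

\begin{lemma}\label{L5}
For all $k\in K$ we have $D_\pm=\pm i\pi A\,\phi(\pm1)^2$. Hence $D_-\neq0$ and $S=-e^{2F}$.
\end{lemma}

\begin{proof}
The points $a=\pm1$ are regular singular points with exponents $0$ and $1$, and $Q$ has residue $-A/2$ at each. Let $\chi_a=(z-a)+O((z-a)^2)$ be the solution that is analytic at $a$. The Frobenius method gives
\[
\phi(z)=-\tfrac12A\,\phi(a)\,\chi_a(z)\log(z-a)+(\text{a function analytic at }a).
\]
Letting $z\to a$ shows that $[\phi,\chi_a]=\phi(a)$ on every branch of the logarithm.

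The solutions $\phi_-$, $\phi_0$, and $\phi_+$ are the continuations of $\phi$ to the lower half-plane through $(-\infty,-1)$, $(-1,1)$, and $(1,\infty)$. On $\phi_+$ the value of $\arg(z-1)$ is smaller by $2\pi$ than on $\phi_0$. On $\phi_-$ the value of $\arg(z+1)$ is larger by $2\pi$ than on $\phi_0$. Therefore
\[
\phi_\pm-\phi_0=\pm i\pi A\,\phi(\pm1)\,\chi_{\pm1}.
\]
Taking the Wronskian with $\phi_0$ proves the lemma.
\end{proof}

These lemmas give $|S_0|=e^{2\re F(0)}>1$, so Theorem~\ref{T1} already yields an infinite series for every $A$. To account for all eigenvalues we must allow for possible zeros of $B$ in (\ref{key}). We do this by continuation in $A$.

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) Let $T(\nu)$ be the right side of (\ref{exact}), and let $\Omega=\{\re\nu>1/4,\ \im\nu<0\}$. By (\ref{Fpos}), $T$ maps every nonzero point of the closed fourth quadrant into $\Omega$, and $\re T\geq1/2$. For $\nu\in\Omega$, the point $k$ lies in the compact set $K\cap\{|k|\leq2A\}$, on which $F$ is bounded and $\re F$ has a positive minimum. Hence $T(\Omega)$ is relatively compact in $\Omega$. By the Schwarz--Pick lemma, $T$ is a strict contraction in the hyperbolic metric of $\Omega$. This proves (a).

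(b) There are no real eigenvalues, by (\ref{pos}) and Lemmas~\ref{L1}(b) and \ref{L5}. Equation (\ref{key}) now reads $BJ=D_-(1+e^{2F-2\pi i\nu})$. Thus at every zero of $J$ in $K^*$ the continuous function
\[
G(k,A)=\nu+\tfrac12+\frac i\pi F(k)
\]
takes an integer value, which we call the {\it label} of the zero. For $k>0$ we have $\im G=\re F/\pi>0$, so there are no spectral singularities. By (\ref{pos}), $J$ has no zeros on the imaginary axis either.

Fix $n\in\mathbb Z$ and a compact interval $I\subset(0,\infty)$. Let $Z_n$ be the set of $(k,A)\in K^*\times I$ with $J=0$ and $G=n$. On $Z_n$ the variable $k$ is bounded, by Lemma~\ref{L3}. Hence $F$ is bounded, and so is $\nu=n-\frac12-iF/\pi$. Thus $k$ stays away from $0$, and $Z_n$ is a compact subset of $K^\circ\times I$.

Let $N_n(A)$ be the number of zeros with label $n$, counted with multiplicity. It is finite by this compactness. Given $A_0$, surround each such zero by a small closed disk in $K^\circ$ that contains no other zero of $J$ and on which $|G-n|<1/2$. For $A$ near $A_0$, Rouch\'e's theorem preserves the number of zeros in each disk, and their labels remain $n$. By the compactness of $Z_n$, there are no zeros with label $n$ outside these disks. Hence $N_n$ is locally constant, and so it is constant on $(0,\infty)$.

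For small $A$, Theorem~\ref{T2} with $d=\pi/2$ lists all zeros of $J$. They are simple, and $F=O(\sqrt A)$ at each of them by (\ref{Fpos}). The zero (\ref{weak}) therefore has label $n$. We conclude that, for all $A>0$,
\[
N_n(A)=1\quad(n\geq1),\qquad N_n(A)=0\quad(n\leq0).
\]
The zero with label $n$ solves (\ref{exact}), so it is the root found in (a). Analyticity in $A$ follows from the implicit function theorem.

(c) Since $\re\nu_n\geq n-\frac12$ and $\im\nu_n<0$, we have $|\nu_n|>n-\frac12$. This is the first inequality, and (\ref{weak}) shows that it is sharp.

For the second, let $\rho=(|k|^2+A)^{1/2}$. Consider any sequence in $K\times(0,\infty)$ along which $\rho\to\infty$, $k^2/\rho^2\to\lambda$, and $A/\rho^2\to a$, so that $|\lambda|+a=1$. By (\ref{ma}) and (\ref{herg}), $M=m/\rho$ is locally bounded in the open upper half-disk of radius $2$, and by Cauchy's estimate so is $M'$. The Riccati equation $M'/\rho+M^2=Q/\rho^2$ then shows that $M\to\sqrt{\lambda+aq}$, where the root is taken in $K$. Dominated convergence on the semicircle, followed by deformation of the path, gives
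\begin{equation}
\frac F\rho\to\int_{-1}^1\Big(\lambda+\frac{at}{1-t^2}\Big)^{1/2}dt.
\label{scal}
\end{equation}
The integrand lies in $K$ and vanishes at no more than one point, so the limit is not zero. Hence $|F|\geq c\rho$ for all sufficiently large $\rho$.

Both $n-\frac12$ and $-iF/\pi$ lie in the closed fourth quadrant, so $|\nu_n|\geq\max(n-\frac12,|F|/\pi)$. Together with (\ref{Fpos}), this gives $c(n+\rho)\leq|\nu_n|\leq C(n+\rho)$ at every eigenvalue. In particular $A=2|k\nu_n|\geq c|k|^2$, so $\rho$ is comparable to $\sqrt A$. This proves (\ref{bounds}).

(d) Since $F$ is continuous and $e^{2F}=-S$, we have $F(k)=F(0)+O(|k|^2)$. Equation (\ref{exact}) then gives $\nu_n=n+\mu+O(n^{-2})$. The first formula in (\ref{beta}) follows from (\ref{ab}), (\ref{Sweak}), and (\ref{mc}) with $d=\pi/2$. For the second, take $k=0$ in (\ref{scal}). As $A\to\infty$,
\[
\frac{F(0)}{\sqrt A}\to(1+i)\int_0^1\Big(\frac{t}{1-t^2}\Big)^{1/2}dt=(1+i)\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}.\qedhere
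\]
\end{proof}

Theorem~\ref{T3} accounts for the numbers reported in Ref.~\cite{WB}. At $A=10$ the constant $\alpha$ is exactly $25$. The leading large-$A$ term in (\ref{beta}) is about $60.3$, close to the extrapolated value $\beta\approx61$.

\section{Conclusions}
\label{s6}
We have proved that the regulated Coulomb potential has a complex Balmer series at every nonzero strength, and that this series is its entire point spectrum. As $A$ varies over $(0,\infty)$, no two eigenvalues collide, and none enters or leaves the continuous spectrum. Each keeps the quantum number that it has at weak coupling, where $E_n\sim A^2/(2n-1)^2$.

The Coulomb tail fixes the constant $\alpha=A^2/4$, but it does not guarantee that the series exists. Existence is governed by $|S_0|$, which depends on the whole potential. The potentials with $d<0$, such as (\ref{ex}) with $b>3$, have no bound states at weak coupling, and the condition $d<0$ is stable under small changes of $W$ on a bounded interval.

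The borderline cases $|S_0|=1$ in Theorem~\ref{T1} and $d=0$ in Theorem~\ref{T2} are not decided here. Our proofs also use the analyticity of the tail in an essential way, and they make no claim about tails that are merely asymptotic to $1/x$.

\begin{thebibliography}{99}
\bibitem{BB} C.~M.~Bender and S.~Boettcher, Phys.\ Rev.\ Lett.\ {\bf 80}, 5243 (1998).
\bibitem{DDT} P.~Dorey, C.~Dunning, and R.~Tateo, J.~Phys.\ A {\bf 34}, 5679 (2001).
\bibitem{WB} Z.~Wen and C.~M.~Bender, {\it $\cPT$-symmetric potentials having continuous spectra}, arXiv:2002.04398.
\bibitem{Pav} B.~S.~Pavlov, {\it The nonself-adjoint Schr\"odinger operator II}, in Topics in Mathematical Physics, Vol.~2 (Consultants Bureau, New York, 1968).
\bibitem{Bog} S.~B\"ogli, {\it Schr\"odinger operator with non-zero accumulation points of complex eigenvalues}, arXiv:1605.09356.
\bibitem{DR} J.~Derezi\'nski and S.~Richard, Ann.\ Henri Poincar\'e {\bf 19}, 2869 (2018).
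\bibitem{DFNR} J.~Derezi\'nski, J.~Faupin, Q.~N.~Nguyen, and S.~Richard, {\it On radial Schr\"odinger operators with a Coulomb potential: General boundary conditions}, arXiv:2001.10598.
\bibitem{LSZ} G.~L\'evai, P.~Siegl, and M.~Znojil, {\it Scattering in the $\cPT$-symmetric Coulomb potential}, arXiv:0906.2092.
\bibitem{LS} M.~Levitin and M.~Seri, {\it Accumulation of complex eigenvalues of an indefinite Sturm--Liouville operator with a shifted Coulomb potential}, arXiv:1503.08615.
\bibitem{BHSW} J.~Behrndt, M.~Holzmann, P.~Siegl, and N.~Weber, {\it Weak coupling for Schr\"odinger operators with complex potentials}, arXiv:2512.01941.
\bibitem{Sea} M.~J.~Seaton, Rep.\ Prog.\ Phys.\ {\bf 46}, 167 (1983).
\bibitem{Sib} Y.~Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, Amsterdam, 1975).
\bibitem{Ram} T.~Ramond, {\it Odd $\cPT$-symmetric oscillators: counting and reality of the spectrum through cross-ratios}, arXiv:2612.06010.
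\bibitem{Hil} E.~Hille, {\it Ordinary Differential Equations in the Complex Domain} (Wiley, New York, 1976).
\bibitem{Olv} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974).
\end{thebibliography}
\end{document}
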